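# A short proof of the Comfort–Lukács theorem on quasi-components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comfort and Lukács proved that a locally precompact abelian group is the quasi-component of a locally pseudocompact abelian group if and only if it is precompactly generated. We give a short proof of this theorem and all its supplements. The realizing group is given by an explicit formula. The proof uses no structure theorem for locally compact groups, no divisibility or extension of homomorphisms, and no Stone–Čech compactification.

## 1. The theorem and its previous proofs

All groups are abelian and Hausdorff. We write $\widetilde G$ for the completion of $G$, $w(G)$ for its weight, and $G_0$ for the component of $0$. The *quasi-component* $q(G)$ is the intersection of all clopen sets containing $0$. We put $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb N=\{1,2,\dots\}$.

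A set is *precompact* if, for each neighbourhood of $0$, it is covered by finitely many translates of that neighbourhood. A space is *pseudocompact* if every continuous real function on it is bounded. A group is *locally precompact* (*locally pseudocompact*) if some neighbourhood of $0$ is precompact (has pseudocompact closure). It is *precompactly generated* if it is generated algebraically by a precompact set.

**Theorem** (Comfort–Lukács [1, Theorem 5.6]). *For a locally precompact abelian group $A$, the following are equivalent.*

*(i) $A$ is precompactly generated.*

*(ii) There is a locally pseudocompact abelian group $G$ with $A\cong q(G)=(\widetilde G)_0\cap G$.*

*When these conditions hold:*

*(a) if $w(A)\ge\omega_1$, then $G$ may be chosen with $w(G)=w(A)$;*

*(b) if $A$ is precompact, then $G$ may be chosen pseudocompact;*

*(c) if $A$ is connected, then $A\cong G_0=q(G)$.*

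### Previous work

Comfort and van Mill [2, 7.6] treated connected, torsion-free, precompact $A$. Dikranjan [6, 3.6] developed their result further. Later, Dikranjan and Lukács [7, Theorem D′], [8] refined the precompact case by prescribing $(\widetilde G)_0$ and minimality properties of $G$.

The simplest proof of the full theorem known to me is the one in [1]. It obtains $G$ from a discontinuous homomorphism, which is first defined on a large free subgroup and then extended by divisibility. It deduces the properties of $G$ from the general theory of $G_\delta$-dense subgroups [3, 5]. The construction in [8] follows the same method.

### What is new

Only the proof is new. It makes three replacements.

| Task | Used in [1] | Used here |
|---|---|---|
| Construct $G$ | Divisibility of connected locally compact abelian groups; the free rank of $\mathbb Z_p^\lambda$; two extensions of homomorphisms; a pullback | Formula (1) |
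| Prove local pseudocompactness and compute $q(G)$ | The Comfort–Trigos-Arrieta theorem [5], including $\beta G=\beta\widetilde G$; quasi-components in $\beta G$; the theorem that $q(L)=L_0$ for locally compact groups | Overwriting the tail of an $\omega_1$-sequence |
| Embed $A$ in a connected group, and prove (ii)⇒(i) | The structure theorem for compactly generated locally compact abelian groups; Morris's theorem [12] on their closed subgroups | Lemma 2, proved directly and used for both directions |

Several ingredients are borrowed. Realizing $A$ inside a product of a zero-dimensional group and a connected group is the plan of [1, 7, 8]. Eventually constant $\omega_1$-sequences are a classical source of pseudocompact groups (cf. [4]). The dependence of closures of open sets on countably many coordinates is in Ross and Stone [13]. Step 1 of Lemma 2 reproves a classical fact (cf. [14, 2.4.2]), and the limit in Step 2 is due to Hyers [11].

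### What is assumed

Besides elementary topology, we use three textbook facts.

**(F1)** (Weil [15].) A subset of $G$ is precompact if and only if its closure in $\widetilde G$ is compact. The completion of a locally precompact group is locally compact. The completion of a subgroup of a locally compact group is its closure.

**(F2)** ([10, 22.17].) The continuous homomorphisms $H\to\mathbb T$, called characters, separate the points of a locally compact abelian group $H$.

**(F3)** ([9, 2.3.18].) In a product of separable spaces, every disjoint family of nonempty open sets is countable.

## 2. The construction

**Proposition 1.** *Let $A$ be any subgroup of $C=\mathbb R^n\times\mathbb T^I$. There are a compact group $P$ and a dense subgroup $G$ of $L=P\times C$ such that:*

- *$\operatorname{cl}_G U$ is pseudocompact for every precompact open set $U\subseteq G$;*
- *$q(G)=L_0\cap G=\{0\}\times A$;*
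- *$w(G)\le\max(|I|,\omega_1)$.*

**Proof.** Let $J=\{1,\dots,n\}\sqcup I$, and let $\pi\colon\mathbb R^J\to C$ be the natural surjection. Let $\mathbb Z_2$ be the group of $2$-adic integers. It is compact, metrizable and zero-dimensional, and it contains $\mathbb Z$. Put $K=(\mathbb Z_2^J)^{\mathbb N}$, and define a subgroup $D$ of $K$ and a homomorphism $f\colon D\to C$ by
$$
D=\{(d_k)\in(\mathbb Z^J)^{\mathbb N}: d_k/k \text{ converges in }\mathbb R^J\},
\qquad
f(d)=\pi\Big(\lim_{k\to\infty} d_k/k\Big).
$$
The map $f$ is onto, because $\lfloor kt\rfloor/k\to t$ for every real $t$. We do not need it to be continuous. Put $P=K^{\omega_1}$ and
$$
G=\big\{(x,c)\in P\times C:\ (x_\alpha)_{\alpha<\omega_1}\text{ is eventually equal to some } d\in D\text{ with } c-f(d)\in A\big\}. \tag{1}
$$
This is a subgroup of $L$. Since $x=0$ forces $d=0$,
$$
G\cap(\{0\}\times C)=\{0\}\times A. \tag{2}
$$
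The space $L$ is a product of at most $\max(|I|,\omega_1)$ second countable spaces. This gives the bound on $w(G)$ and shows that (F3) applies to $L$.

Given $(x,c)\in L$ and $\beta<\omega_1$, choose $d\in D$ with $f(d)=c$ and replace $x_\alpha$ by $d$ for all $\alpha\ge\beta$. The resulting point lies in $G$. Thus:

> $(*)$ For each $\beta<\omega_1$, every point of $L$ can be moved into $G$ by changing only its coordinates $x_\alpha$ with $\alpha\ge\beta$.

In particular, $G$ is dense in $L$. A bar will denote closure in $L$.

**Claim.** *If countably many open subsets $U_j$ of $G$ satisfy $\bigcap_j\overline{U_j}\ne\emptyset$, then $\bigcap_j\operatorname{cl}_G U_j\ne\emptyset$.*

To prove this, write $U_j=G\cap O_j$ with $O_j$ open in $L$. Let $B_j$ be the union of a maximal disjoint family of nonempty basic open boxes contained in $O_j$. By maximality and the density of $G$, we have $\overline{B_j}=\overline{O_j}=\overline{U_j}$. By (F3), only countably many boxes are used altogether, and each restricts finitely many coordinates. So there is $\beta<\omega_1$ such that no box restricts any $x_\alpha$ with $\alpha\ge\beta$. Changing these coordinates preserves membership in each $B_j$, and hence in each $\overline{B_j}$. Applying $(*)$ to a point of $\bigcap_j\overline{B_j}$ proves the Claim.

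*Pseudocompactness.* Let $U\subseteq G$ be open and precompact, so that $\overline U$ is compact. Suppose that $h\colon\operatorname{cl}_G U\to\mathbb R$ is continuous and unbounded. The open sets $U_j=\{u\in U:|h(u)|>j\}$ are nonempty and decreasing, so $\bigcap_j\overline{U_j}\neq\emptyset$ by compactness. The Claim gives a point $g\in\bigcap_j\operatorname{cl}_G U_j$. Then $|h(g)|\ge j$ for all $j$, which is impossible.

*The quasi-component.* Since $P$ is zero-dimensional and $C$ is connected, $L_0=\{0\}\times C$, and this set is an intersection of clopen subsets of $L$. Hence $q(G)\subseteq L_0\cap G$. Conversely, let $W$ be a clopen subset of $G$ containing $0$. The sets $\overline W$ and $\overline{G\setminus W}$ cover $L$ by density and are disjoint by the Claim. So $\overline W$ is clopen in $L$, and it therefore contains $L_0$. Thus $W=\overline W\cap G\supseteq L_0\cap G$. Together with (2), this gives $q(G)=L_0\cap G=\{0\}\times A$. ∎

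## 3. A proper homomorphism to Euclidean space

The next lemma also follows from the structure theorem [10, 9.8], which [1] assumes. A reader willing to assume the same may skip this section.

**Lemma 2.** *Let $H$ be a locally compact abelian group generated by a compact neighbourhood of $0$. There are $n\ge0$ and a continuous homomorphism $\rho\colon H\to\mathbb R^n$ such that a set $X\subseteq H$ is relatively compact if and only if $\rho(X)$ is bounded.*

**Proof.** Let $V_0$ be a symmetric, open, relatively compact neighbourhood of $0$ that generates $H$. By compactness, $V_0+V_0\subseteq F+V_0$ for some finite set $F$. Induction on word length gives $H=\langle F\rangle+V_0$. So there are a homomorphism $\gamma\colon\mathbb Z^n\to H$ and an open, relatively compact set $V$ with
$$
H=\gamma(\mathbb Z^n)+V. \tag{3}
$$
Among all such triples $(n,\gamma,V)$, choose one with $n$ least.

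*Step 1: $\gamma^{-1}(B)$ is finite for every relatively compact $B\subseteq H$.*

Suppose that $\gamma^{-1}(B)$ is infinite. We may assume $B=-B$. By (3) and compactness, $V+B\subseteq\gamma(E)+V$ for some finite $E\subseteq\mathbb Z^n$. After renumbering the coordinates, we can find $m\in\gamma^{-1}(B)$ with $m_n>|e_n|$ for all $e\in E$.

Given $x\in H$, write $x=\gamma(k)+v$ with $v\in V$ and $|k_n|$ least. Suppose that $|k_n|\ge m_n$, and let $s=\pm1$ be the sign of $k_n$. Write $v+s\gamma(m)=\gamma(e)+v'$ with $e\in E$ and $v'\in V$. Then $x=\gamma(k-sm+e)+v'$, and
$$
|k_n-sm_n+e_n|\le |k_n|-m_n+|e_n|<|k_n|.
$$
This contradicts the choice of $k$, so $|k_n|<m_n$. As $x$ was arbitrary,
$$
H=\gamma(\mathbb Z^{n-1}\times\{0\})+\bigcup_{|j|<m_n}\big(\gamma(0,\dots,0,j)+V\big).
$$
This contradicts the choice of $n$.

*Step 2: construction of $\rho$.*

For each $x\in H$ choose $p(x)\in\mathbb Z^n$ with $x-\gamma(p(x))\in V$. By Step 1, a set $X$ is relatively compact if and only if $p(X)$ is finite, that is, bounded. Also
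$$
\gamma\big(p(x+y)-p(x)-p(y)\big)\in V+V-V.
$$
So Step 1 gives a constant $M$ with
$$
\|p(x+y)-p(x)-p(y)\|\le M\qquad(x,y\in H). \tag{4}
$$
In particular, $\|2^{-j-1}p(2^{j+1}x)-2^{-j}p(2^jx)\|\le 2^{-j-1}M$ for $j\ge0$. Therefore
$$
\rho(x)=\lim_{j\to\infty}2^{-j}p(2^jx)
$$
exists, and $\|\rho(x)-p(x)\|\le M$. Hence $X$ is relatively compact if and only if $\rho(X)$ is bounded.

Apply (4) to $2^jx$ and $2^jy$, divide by $2^j$, and let $j\to\infty$. This shows that $\rho$ is additive. Finally, $\|\rho\|$ is bounded on $V_0$ by some $R$. So $\|\rho\|\le R/j$ on the neighbourhood $\{x:jx\in V_0\}$ of $0$ for each $j\in\mathbb N$, and $\rho$ is continuous. ∎

## 4. Proof of the theorem

### (i)⇒(ii), with (a)–(c)

Let $A$ be generated by a precompact set $X$, and let $H=\widetilde A$. By (F1), some compact neighbourhood of $0$ in $H$ contains $X$. The subgroup it generates is open, hence closed, and contains the dense subgroup $A$. So it is all of $H$, and Lemma 2 gives $\rho\colon H\to\mathbb R^n$. If $A$ is precompact, then $H$ is compact and we take $n=0$.

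Let $\widehat H$ be the set of characters of $H$. The continuous homomorphism
$$
H\to\mathbb R^n\times\mathbb T^{\widehat H},\qquad x\mapsto\big(\rho(x),(\chi(x))_{\chi\in\widehat H}\big),
$$
is injective by (F2). Preimages of compact sets are compact by Lemma 2. Since the target is locally compact, the map is closed, and so it is an embedding.

Thus the preimages of basic open boxes form a base of $A$. Every base of $A$ contains a base of cardinality at most $\max(w(A),\omega)$ [9, 1.1.15]. Let $I\subseteq\widehat H$ consist of the characters used by the boxes of such a smaller base. Then $\rho$ and the members of $I$ already induce the Hausdorff topology of $A$. So we may regard $A$ as a topological subgroup of
$$
C=\mathbb R^n\times\mathbb T^I,\qquad |I|\le\max(w(A),\omega).
$$

Take $G$ and $L$ from Proposition 1. As $L$ is locally compact and $G$ is dense in it, $\widetilde G=L$ and $G$ has a precompact open neighbourhood of $0$. By the proposition, $G$ is locally pseudocompact and
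$$
q(G)=(\widetilde G)_0\cap G=\{0\}\times A\cong A.
$$
The same group satisfies all three supplements.

(a) We have $w(A)\le w(G)\le\max(w(A),\omega_1)$.

(b) If $A$ is precompact, then $n=0$ and $L$ is compact. Take $U=G$ in Proposition 1.

(c) Always $G_0\subseteq q(G)$, and equality holds when $q(G)\cong A$ is connected.

### (ii)⇒(i)

We first recall why a pseudocompact set $Y\subseteq G$ is precompact (cf. [3, 1.1]). If it is not, there are a symmetric neighbourhood $W$ of $0$ and points $y_1,y_2,\ldots\in Y$ with $y_i-y_j\notin W+W+W+W$ for $i\ne j$. Each translate of $W$ then meets at most one of the sets $y_j+W$. Choose a continuous $h\colon G\to[0,1]$ that vanishes off $W$ and has $h(0)=1$. The function $y\mapsto\sum_j j\,h(y-y_j)$ is continuous and unbounded on $Y$, a contradiction.

So $G$ is locally precompact, and $\widetilde G$ is locally compact. Let $H$ be the subgroup of $\widetilde G$ generated by a compact neighbourhood of $0$. It is clopen, so it contains $q(G)$, which we identify with $A$.

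Take $\rho\colon H\to\mathbb R^n$ from Lemma 2. Choose $a_1,\dots,a_r\in A$ whose images form a basis of the real span of $\rho(A)$, and put
$$
X=\Big\{a\in A:\ \rho(a)\in\sum_{i=1}^r[0,1]\,\rho(a_i)\Big\}.
$$
This set contains each $a_i$, and it is precompact by Lemma 2 and (F1). For any $a\in A$, write $\rho(a)=\sum_i t_i\rho(a_i)$. Then $a-\sum_i\lfloor t_i\rfloor a_i\in X$. Hence $X$ generates $A$. ∎

## 5. A remark on the statement

The abstract of [1] abbreviates (ii) to "occurs as the quasi-component of a topological group". Our proof of (ii)⇒(i) needs only that $A\cong q(G)$ for a locally precompact abelian group $G$. Some restriction on $G$ is necessary, however.

Let $C=\ell^2$ with its norm topology, and let $A$ be the integer span of the standard basis. Then $A$ is discrete and not finitely generated. So it is locally precompact but not precompactly generated.

In Section 2, take $J=\mathbb N$. Let $D$ consist of the sequences $d$ for which the coordinatewise limit of $d_k/k$ exists and lies in $\ell^2$, and let $f(d)$ be that limit. Define $G$ by (1). The Claim and the computation of $q(G)$ apply unchanged, because $f$ is onto, $C$ is connected, and $L$ is a product of separable spaces. Hence $q(G)\cong A$.
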